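\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\graph}{\mathcal{G}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\encoder}{\mathcal{E}}
\newcommand{\decoder}{\mathcal{D}}
\newcommand{\Poly}{\textsc{Poly}}
\newcommand{\done}{\hspace*{\fill}$\Box$\smallskip}
\newenvironment{steps}{\begin{list}{}{%
  \setlength{\labelwidth}{3.6em}\setlength{\leftmargin}{4.1em}%
  \setlength{\itemsep}{0.6ex}}}{\end{list}}

\title{Nearly-MDS Expander Codes\\ from a Single Recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Roth and Skachek that codes of any
rate can come within $\epsilon$ of the Singleton bound, over an alphabet of
size $2^{O((\log(1/\epsilon))/\epsilon^3)}$, with linear-time encoding and
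linear-time correction of errors and erasures. The encoder computes local
syndromes of the message, protects them with a shorter code from the same
family, and spreads the result over an expander graph. No auxiliary
linear-time code is needed, and the analysis consists of two applications of
one second-moment inequality.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Codes that are specified by a graph and a short local code go back to
Tanner~\cite{Tanner}. Sipser and Spielman~\cite{SS} showed that expansion of
the graph allows a constant fraction of errors to be corrected in linear time.
Spielman~\cite{Spielman} added linear-time encoding, by means of a recursion
on the check symbols, and Z\'emor~\cite{Zemor} analyzed a decoder that
alternates between the two sides of a bipartite graph.

Alon, Edmonds, and Luby~\cite{AEL}, \cite{AL} approached the Singleton bound
for erasures by spreading short MDS codewords over the edges of an expander.
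Guruswami and Indyk~\cite{GI} extended this to errors, obtaining rate $R$ and
gap $\epsilon$ over an alphabet of size
$2^{O((\log(1/\epsilon))/(R\epsilon^4))}$. Roth and Skachek~\cite{RS} then
reduced the alphabet, as follows.

\begin{theorem}[\cite{RS}]
\label{thm:main}
For every $R\in(0,1]$ and $\epsilon\in(0,1/2]$ there is an infinite family of
codes over an alphabet of size
\begin{equation}
\label{eq:alphabet}
2^{O((\log(1/\epsilon))/\epsilon^3)}
\end{equation}
whose member of length $n$ satisfies:
\begin{steps}
\item[(P1)] Its rate is at least $R$ and its relative minimum distance
exceeds $1-R-\epsilon$.
\item[(P2)] It can be encoded in time $n\cdot\Poly(1/\epsilon)$.
\item[(P3)] It can be decoded in time $n\cdot\Poly(1/\epsilon)$ from any $t$
errors and $\rho$ erasures such that $2t+\rho\le(1-R-\epsilon)n$.
\end{steps}
The implied constants depend on neither $R$ nor $\epsilon$.
\end{theorem}

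As in~\cite{RS}, running times are measured with the graphs given in advance
and with unit cost for a memory access.

The proof in~\cite{RS}, which is the simplest one known to us, has two stages.
The first bounds the minimum distance of a graph code and analyzes its decoder
through a refined mixing lemma and a pair of coupled recurrences. The second
makes that code encodable: the constraints on one side of the graph are
replaced by syndromes, which are transmitted with the help of Spielman's code,
a second graph of a different degree, and a further local code. The later
variant of Armand and Zhang~\cite{AZ} keeps this structure.

Here we prove Theorem~\ref{thm:main} by one induction on the length. Two
observations make this possible. First, if the syndromes are those of the
\emph{uncoded} message, taken on both sides of the graph, then they can travel
in the same local codewords as the message. This removes the second graph and
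its local code. Secondly, one round of local decoding leaves only
$O(\epsilon n)$ wrong blocks, and the syndromes fill only $O(\epsilon n)$ code
symbols. A rate-$1/2$ code of length $\Theta(\epsilon n)$ from the family under
construction can therefore protect them, and this removes Spielman's code.
The decoder that results has enough slack for a plain halving argument to
replace the recurrences, and no separate bound on the distance is required.

The individual devices are borrowed. Spreading local codewords, and analyzing
this by a second moment, are from~\cite{AEL}, \cite{AL}, \cite{GI}; the layout
closest to ours is that of~\cite{GI}, where a high-rate outer code precedes
the spreading. Recursing on check symbols is from~\cite{Spielman}, alternating
local decoding is from~\cite{Zemor}, and revisiting only modified vertices is
from~\cite{SS}. Local syndromes as side information are from~\cite{RS}. The
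exponent $3$ in~(\ref{eq:alphabet}) comes from the fact that, when errors are
counted by vertices, redundancy $O(\epsilon)$ corrects a fraction
$\Omega(\epsilon)$ of them; Ashikhmin and Skachek~\cite[Section~II-B]{AS}
noted this for the codes of~\cite{RS}. Our contribution is the arrangement
that closes the recursion. Its constants are larger than those of~\cite{RS},
and we do not try to optimize them.

Section~\ref{sec:construction} defines the codes, Section~\ref{sec:decoding}
decodes them, and Section~\ref{sec:parameters} derives
Theorem~\ref{thm:main}. The only results quoted are the existence of Ramanujan
graphs and the decoding of Reed--Solomon codes. The Appendix, which is not
needed for Theorem~\ref{thm:main}, gives a short proof of the exact decoding
bound for the first-stage code of~\cite{RS}.

\section{Construction of the codes}
\label{sec:construction}

\subsection{Ingredients}

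Fix an integer $\ell\ge3$ and set
\[
\eta=\frac{1}{16\ell}\;,\qquad \Delta=\frac{8}{\eta^3}\;,\qquad
a=\eta\Delta\;.
\]
Thus $\Delta$ and $a$ are integers, $\Delta=16\ell a$, and
$4\Delta/a^2=\eta/2$. Let $F=\mathrm{GF}(q)$, where $q$ is the power of $2$
with $\Delta\le q<2\Delta$. The code alphabet is $\Phi=F^\Delta$.

\emph{Graphs.} For every $n\ge2$ there is a $\Delta$-regular bipartite graph
$\graph_n=(V':V'',E)$, possibly with parallel edges, in which $|V'|=|V''|=n$
and all nontrivial eigenvalues have absolute value at most
$2\sqrt{\Delta-1}$ \cite[Theorem~1.1]{MSS}. It can be constructed in
deterministic polynomial time~\cite{Cohen}. Let $X$ be the $n\times n$ matrix
that counts the edges between each $u\in V'$ and each $v\in V''$. The
eigenvalues of the graph are the singular values of $X$ and their negatives,
so every real vector $g$ whose entries sum to zero satisfies
\begin{equation}
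\label{eq:spectral}
\|Xg\|^2\le4\Delta\|g\|^2\;,\qquad \|X^Tg\|^2\le4\Delta\|g\|^2\;.
\end{equation}
We write $E(v)$ for the edges at a vertex $v$, in some fixed order, and
$z_{E(v)}\in F^\Delta$ for the restriction of a word $z\in F^E$ to them.

\emph{Local codes.} For $1\le K\le\Delta$, let $\code_K$ be a Reed--Solomon
code over $F$ of length $\Delta$, dimension $K$, and minimum distance
$\Delta-K+1$. In time $\Poly(\Delta)$ it can be encoded, and decoded from any
$t'$ errors and $\rho'$ erasures with $2t'+\rho'\le\Delta-K$
\cite[Chapters~5--6]{Roth}.

Let $H$ be a $4a\times\Delta$ parity-check matrix of $\code_{\Delta-4a}$.
Given $y\in F^\Delta$ and $h\in F^{4a}$, at most one word $y'$ within distance
$2a$ of $y$ has $Hy'=h$. We can find it, or learn that there is none, by
subtracting from $y$ any word with syndrome $h$ and decoding.

\subsection{The encoder}

Call an integer $k$ \emph{admissible} if $1\le k\le\Delta-17a$. Since
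$\eta\le1/48$, the value $k=\Delta/2$ is admissible. For every admissible $k$
and every $n\in\{1,\ell,\ell^2,\ldots\}$ we define an $F$-linear map
\[
\encoder_{n,k}:(F^k)^n\rightarrow\Phi^n\;.
\]
The map $\encoder_{1,k}$ pads its argument with zeros. For $n>1$, the map is
given in Figure~\ref{fig:encoder}, where the graph is $\graph_n$ and
$m=n/\ell$.

\begin{figure}[t]
\hrule\smallskip
\begin{steps}
\item[\textbf{Input:}] Message $x=(x_u)_{u\in V'}$, with $x_u\in F^k$.
\item[\textbf{(E1)}] Form $z\in F^E$ by letting $z_{E(u)}$ be $x_u$ padded
with zeros, for each $u\in V'$. Let $s$ be the list of the syndromes
$h_v=Hz_{E(v)}$ of all $v\in V'\cup V''$.
\item[\textbf{(E2)}] Compute $w=\encoder_{m,\Delta/2}(s)$. Cut each of the $m$
symbols of $w$ into $\ell$ pieces of equal length, and name the $n$ pieces
$(w_u)_{u\in V'}$.
\item[\textbf{(E3)}] Form $c\in F^E$ by letting $c_{E(u)}$ be the encoding of
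$(x_u,w_u)$ in $\code_{k+16a}$, for each $u\in V'$.
\item[\textbf{Output:}] Codeword $(c_{E(v)})_{v\in V''}\in\Phi^n$.
\end{steps}
\smallskip\hrule
\caption{The encoder $\encoder_{n,k}$ for $n>1$.}
\label{fig:encoder}
\end{figure}

The sizes match. The list $s$ consists of $2n\cdot4a=m\Delta/2$ elements of
$F$, so it is a message for $\encoder_{m,\Delta/2}$, and each piece $w_u$
consists of $\Delta/\ell=16a$ elements. Apart from the recursive call, the
encoder takes time $n\cdot\Poly(\Delta)$. The lengths $n,n/\ell,\ldots,1$ sum
to less than $2n$, so the total time is also $n\cdot\Poly(\Delta)$.

\section{Decoding algorithm}
\label{sec:decoding}

The decoder $\decoder_{1,k}$ removes the padding. For $n>1$, the decoder
$\decoder_{n,k}$ in Figure~\ref{fig:decoder} undoes the three encoding steps
in reverse order.

\begin{figure}[t]
\hrule\smallskip
\begin{steps}
\item[\textbf{Input:}] Word $(y_v)_{v\in V''}$, each entry of which is in
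$\Phi$ or is erased.
\item[\textbf{(D1)}] Write each $y_v$ on $E(v)$, erasing all of $E(v)$ if
$y_v$ is erased. At each $u\in V'$, decode $\code_{k+16a}$ to obtain a pair
$(\tilde x_u,\tilde w_u)$ (zero, if the decoding fails).
\item[\textbf{(D2)}] Reassemble the pieces $\tilde w_u$ into a word
$\tilde w\in\Phi^m$, and apply $\decoder_{m,\Delta/2}$ to obtain $s$.
\item[\textbf{(D3)}] Form $\tilde z\in F^E$ by padding the blocks
$\tilde x_u$ as in~(E1). Recover $z$ from $\tilde z$ and $s$ by
Lemma~\ref{lem:repair}.
\item[\textbf{Output:}] Message $x$, read off from $z$.
\end{steps}
\smallskip\hrule
\caption{The decoder $\decoder_{n,k}$ for $n>1$.}
\label{fig:decoder}
\end{figure}

\begin{theorem}
\label{thm:decoding}
Let $n$ be a power of $\ell$ and let $k$ be admissible. If
$\encoder_{n,k}(x)$ is subjected to $t$ errors and $\rho$ erasures, where
\begin{equation}
\label{eq:radius}
2t+\rho\le\Bigl(1-\frac{k}{\Delta}-17\eta\Bigr)n\;,
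\end{equation}
then $\decoder_{n,k}$ returns $x$ in time $n\cdot\Poly(\Delta)$.
\end{theorem}

Two lemmas precede the proof. Given a real function $f$ on one side of the
graph and a vertex $v$ on the other side, let $f^*(v)$ be the sum of $f$ over
the other endpoints of the $\Delta$ edges in $E(v)$.

\begin{lemma}
\label{lem:moment}
If $f$ has mean $\mu$, then at most $(\eta/2)\|f\|^2$ vertices $v$ satisfy
$f^*(v)>\mu\Delta+a$.
\end{lemma}

\emph{Proof:} Put $g=f-\mu$. Then $f^*-\mu\Delta=g^*$, which is $Xg$ or
$X^Tg$. By~(\ref{eq:spectral}), $\|g^*\|^2\le4\Delta\|g\|^2\le4\Delta\|f\|^2$.
Hence at most $(4\Delta/a^2)\|f\|^2=(\eta/2)\|f\|^2$ entries of $g^*$
exceed $a$.\done

\begin{lemma}
\label{lem:repair}
Suppose that $z,\tilde z\in F^E$ differ only on edges at an (unknown) set
$S_0\subseteq V'$ with $|S_0|\le\eta n$. Then $z$ can be computed in time
$n\cdot\Poly(\Delta)$ from $\tilde z$ and the syndromes $h_v=Hz_{E(v)}$,
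$v\in V'\cup V''$.
\end{lemma}

\emph{Proof:} To \emph{visit} a vertex $v$ is to replace $\tilde z_{E(v)}$ by
the word within distance $2a$ of it that has syndrome $h_v$, if there is such
a word. In rounds $i=1,2,\ldots$ we visit all of $V''$ when $i$ is odd and all
of $V'$ when $i$ is even. Visits in the same round act on disjoint sets of
edges.

Call an edge \emph{wrong} if $\tilde z$ and $z$ currently differ on it. For
$i\ge1$, let $S_i$ consist of the vertices visited in round $i$ that still
have a wrong edge afterwards. For each $i\ge0$, every wrong edge at the start
of round $i+1$ has an endpoint in $S_i$. A visit corrects any vertex that has
at most $2a$ wrong edges, so the indicator function $f$ of $S_i$ satisfies
$f^*(v)>2a$ for all $v\in S_{i+1}$. If $|S_i|\le\eta n$, then the mean $\mu$
of $f$ has $\mu\Delta\le a$, and Lemma~\ref{lem:moment} gives
\[
|S_{i+1}|\le(\eta/2)|S_i|\le|S_i|/2\;.
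\]
By induction, $|S_i|\le2^{-i}\eta n$ for all $i$, so $\tilde z$ becomes $z$.

Most of the visits can be omitted. Revisiting a vertex has no effect unless
one of its edges has changed since its last visit. From round $3$ on, we
therefore make just one visit for each edge changed in the previous round, at
its endpoint on the current side, and we stop when there are no such edges.
A vertex with no wrong edges is not affected by a visit, so round $i+1$
changes edges only at neighbors of $S_i$, and there are at most
$\Delta^2|S_i|$ such edges. The total number of visits is thus at most
$2n+\Delta^2\sum_i|S_i|\le2n+2\Delta^2n$.\done

\emph{Proof of Theorem~\ref{thm:decoding}:} We use induction on $n$, for all
admissible $k$ together. For $n=1$, condition~(\ref{eq:radius}) forces
$t=\rho=0$. Let $n>1$.

\emph{Step (D1).} Define $f$ on $V''$ to be $2$ at errors, $1$ at erasures,
and $0$ elsewhere, and let $\mu=(2t+\rho)/n$ be its mean.
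By~(\ref{eq:radius}),
\[
\mu\Delta+a\le\Delta-(k+16a)\qquad\text{and}\qquad\|f\|^2\le2\mu n\le2n\;.
\]
If the edges at $u\in V'$ carry $t'$ errors and $\rho'$ erasures, then
$2t'+\rho'\le f^*(u)$. The local decoding at $u$ is therefore correct unless
$f^*(u)>\mu\Delta+a$. By Lemma~\ref{lem:moment}, we have
$(\tilde x_u,\tilde w_u)=(x_u,w_u)$ for all but at most $\eta n$ vertices $u$.

\emph{Step (D2).} Each piece $w_u$ lies within a single symbol of $w$, so
$\tilde w$ has at most $\eta n=m/16$ errors and no erasures. Since
$\eta\le1/48$, we have $2\cdot m/16\le(1/2-17\eta)m$. The induction hypothesis
for length $m$ and $k=\Delta/2$ shows that $s$ is recovered.

\emph{Step (D3).} The words $\tilde z$ and $z$ differ only on the edges at the
vertices where~(D1) went wrong, and there are at most $\eta n$ of those.
Lemma~\ref{lem:repair} yields $z$, and hence $x$.

The time spent outside the recursive call is $n\cdot\Poly(\Delta)$, and it
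sums over the recursion as it did for the encoder.\done

\section{Bounds on the code parameters}
\label{sec:parameters}

\emph{Proof of Theorem~\ref{thm:main}:} Take $\ell=\lceil3/\epsilon\rceil$.
Then $\eta\le\epsilon/48$ and $\Delta=O(1/\epsilon^3)$, so
$|\Phi|\le(2\Delta)^\Delta$ is as in~(\ref{eq:alphabet}). If $R+\epsilon>1$,
the whole space $\Phi^n$ has the required properties. Otherwise, take
$k=\lceil R\Delta\rceil$. Since $1/\Delta\le\eta$,
\[
\frac{k}{\Delta}+17\eta\le R+18\eta\le R+\epsilon\le1\;.
\]
Thus $k$ is admissible, and $2t+\rho\le(1-R-\epsilon)n$
implies~(\ref{eq:radius}).

Consider the images of the maps $\encoder_{n,k}$ for $n=1,\ell,\ell^2,\ldots$.
Property~(P2) was checked in Section~\ref{sec:construction}, and~(P3) follows
from Theorem~\ref{thm:decoding}. In particular, $\encoder_{n,k}$ is
one-to-one, so the rate is $k/\Delta\ge R$. Finally, any
$\lfloor(1-R-\epsilon)n\rfloor$ erasures can be corrected, so the minimum
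distance exceeds $(1-R-\epsilon)n$. This proves~(P1).\done

\appendix

The first stage of~\cite{RS} includes an exact bound for alternating decoding
with arbitrary local codes \cite[Theorem~4.1]{RS}. We did not use it above,
but it too has a short proof: after a rescaling, the two coupled recurrences
of~\cite{RS} become one.

In this appendix, the graph is any $\Delta$-regular bipartite graph with
$n>1$ vertices on each side and second largest eigenvalue $\gamma\Delta$.
A word on its edges has local blocks in a code of minimum distance
$\theta\Delta$ on $V'$, and in a code of minimum distance $\delta\Delta$ on
$V''$. Of the blocks on $V'$, some $t$ are corrupted and $\rho$ are erased.
Iteration $i=2,3,\ldots$ applies bounded-distance decoders on $V''$ when $i$
is even and on $V'$ when $i$ is odd; iteration $2$ handles the erasures and
leaves none. Put
\[
\kappa=\frac{2\gamma}{\sqrt{\theta\delta}}\;,\qquad
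\beta=\frac{(\delta/2)-\gamma\sqrt{\delta/\theta}}{1-\gamma}
=\frac{\delta(1-\kappa)}{2(1-\gamma)}\;.
\]

\begin{proposition}
Suppose that $0<\kappa<1$, $0<\sigma<\beta$, and $t+\rho/2\le\sigma n$. Then
the word is correct after every odd iteration $\nu\ge3$ such that
\[
\kappa^{-(\nu-1)}>Q=\frac{\beta\sqrt{\sigma n}-\sigma}{\beta-\sigma}\;.
\]
\end{proposition}

For $\sigma n\ge1$, the least such $\nu$ is
$2\lfloor\log_{1/\kappa^2}Q\rfloor+3$, the value given in~\cite{RS}.

\emph{Proof:} Let $J$ be the $n\times n$ matrix with all entries $1/n$. The
matrix $X/\Delta-(1-\gamma)J$ has norm at most $\gamma$, as one sees on the
constant vectors and on their orthogonal complement (this decomposition is
due to Rozenman and Vadhan~\cite{RV}). Hence functions $f$ and $g$ on opposite
sides, with values in $[0,1]$ and means $\mu$ and $\mu'$, satisfy
\begin{equation}
\label{eq:mixing}
\frac{\langle f^*,g\rangle}{\Delta n}\le
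(1-\gamma)\mu\mu'+\gamma\sqrt{\mu\mu'}\;.
\end{equation}

Let $f_1$ be $1$ at errors, $1/2$ at erasures, and $0$ elsewhere on $V'$. For
$i\ge2$, let $f_i$ indicate the vertices decoded incorrectly in iteration $i$.
Write $\mu_i$ for the mean of $f_i$, let $d_i$ be $\theta$ for odd $i$ and
$\delta$ for even $i$, and put $p_i=d_i\mu_i/\theta$. Wherever $f_{i+1}=1$ we
have $f_i^*\ge d_{i+1}\Delta/2$, so the left side of~(\ref{eq:mixing}) for
$f_i$ and $f_{i+1}$ is at least $\theta p_{i+1}/2$. Since
$\mu_i\mu_{i+1}=(\theta/\delta)p_ip_{i+1}$, we obtain for both parities of $i$
\begin{equation}
\label{eq:recurrence}
p_{i+1}\le\frac{1-\kappa}{\beta}\,p_ip_{i+1}+\kappa\sqrt{p_ip_{i+1}}\;.
\end{equation}

Suppose that $p_\nu>0$. By~(\ref{eq:recurrence}), all earlier $p_i$ are then
positive. Put $b=\sqrt\sigma/\beta$, so that $b<1/\sqrt\sigma$. When
$p_i\le\sigma$, dividing~(\ref{eq:recurrence}) by
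$\kappa\,p_{i+1}\sqrt{p_i}$ gives
\[
\frac{1}{\sqrt{p_{i+1}}}-b\ge
\frac1\kappa\Bigl(\frac{1}{\sqrt{p_i}}-b\Bigr)>0\;,
\]
and in particular $p_{i+1}\le p_i\le\sigma$. As $p_1\le\sigma$, induction
yields
\[
\frac{1}{\sqrt{p_\nu}}\ge
b+\kappa^{-(\nu-1)}\Bigl(\frac{1}{\sqrt\sigma}-b\Bigr)
>b+Q\Bigl(\frac{1}{\sqrt\sigma}-b\Bigr)=\sqrt n\;.
\]
But $p_\nu=\mu_\nu$ is a positive multiple of $1/n$, a contradiction.\done

\end{document}
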